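\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Counting tangent real rational curves by Euler integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\oM}{\overline{M}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Fix $3d-2$ points and an oriented immersed closed curve $\Gamma$ in
$\RR^2$. Lanzat and Polyak found a formula for a signed count of the
real rational curves of degree $d$ that contain the points and touch
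$\Gamma$. It involves the Welschinger invariant, the Whitney index of
$\Gamma$, and the indices of finitely many points with respect to
$\Gamma$. We give a simpler proof. We integrate a single function on
the universal curve with respect to the Euler characteristic, in two
orders, and the formula becomes a case of Fubini's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
The number of complex rational plane curves of degree $d$ through
$3d-1$ generic points depends only on $d$, and is given by the
recursion of M.~Kontsevich and Yu.~Manin \cite{KM}. The number of real
curves depends on the points as well. For cubics, A.~Degtyarev and
V.~Kharlamov \cite{DK} showed that it is $8$, $10$ or $12$, by
computing the Euler characteristic of a pencil in two ways.
J.-Y.~Welschinger \cite{W1} then found an invariant count in every
degree. Give a real curve $C$ the sign $w_C=(-1)^{m(C)}$, where $m(C)$
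is the number of its solitary nodes. His theorem says that the sum
$W_d$ of these signs, over all real rational curves of degree $d$
through $3d-1$ generic points of $\RP^2$, is the same for all such
configurations.

In \cite{W2} Welschinger replaced one of the points by tangency to a
smooth curve bounding a region. S.~Lanzat and M.~Polyak \cite{LP1}
treated an arbitrary oriented immersed closed curve
$\Gamma\subset\RR^2$. Their signed count of tangent curves is a linear
combination of the Whitney index $\ind(\Gamma)$ and of the indices
(winding numbers) $\ind_p(\Gamma)$ of certain special points $p$. This
formula is the subject of the present note.

\subsection{Motivation}
Consider first the lines through one point $p$. Let
$f(q)=\ind_q(\Gamma)$, extended to $\Gamma$ by taking the mean of the
values on the adjacent regions. We integrate $f$ with respect to the
Euler characteristic $\chi$, so that a point has measure $1$ and an
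open arc has measure $-1$.

Along a line, a transversal crossing with $\Gamma$ contributes nothing
to the integral, since the value of $f$ there is the mean of its two
neighbours. A tangency contributes $\pm\frac12$. Thus the integral of
$f$ over the disjoint union of all the lines is half of a signed count
$N_1$ of tangent lines. On the other hand, these lines cover each point
of $\RR^2\minus\{p\}$ once, while over $p$ they form a circle, which
has measure $0$. Since $\int f\,d\chi=\ind(\Gamma)$, we get
\[
\tfrac12N_1=\int_{\RR^2}f\,d\chi-f(p)=\ind(\Gamma)-\ind_p(\Gamma).
\]
The same computation works in every degree, once each curve is weighted
by its Welschinger sign.

\subsection{Main results and the structure of the paper}
We prove the main theorem of \cite{LP1}, stated below as
Theorem~\ref{thm:main}. The original proof lifts the family of curves
to a surface in the manifold of contact elements, orients and
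compactifies this surface, and moves $\Gamma$ to a standard curve by a
special regular homotopy. It then computes the rotation of the tangent
directions around each kind of special point. At the fixed points it
also needs Welschinger's formula for curves with a prescribed tangent
\cite[Proposition 3.4]{W1}. None of these steps occurs here. We only
count preimages of points, and the coefficients in the formula come out
of this count.

We quote Fubini's theorem for $\chi$ and the basic properties of the
space of stable maps. Welschinger's theorem serves only to identify one
constant as $W_d$. Both proofs need a local description of the family
of curves through $3d-2$ points. This description is known in substance
\cite{W1,IKS1}, but we prove all that we use of it
(Proposition~\ref{prop:local}).

Integration with respect to $\chi$ was developed by O.~Viro \cite{V}
and P.~Schapira \cite{S}. Applying it to the two projections of a
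family of curves is an old idea. It underlies Viro's proof of Klein's
formula, the count of cubics in \cite{DK}, and the count of bitangents
in \cite{BBG}. The averaged index $f$ and the equality
$\int f\,d\chi=\ind(\Gamma)$ are also known; see \cite{V,MC} and, for
another use of $f$, \cite{LP2}. What appears to be new is the use of
$f$ together with the Welschinger sign, extended by zero to cuspidal
curves.

Section~\ref{sec:statement} contains the definitions, the theorem and
an outline of the argument. The proof occupies
Section~\ref{sec:proof}. In Section~\ref{sec:relation} the same
integral gives a relation between the coefficients of the formula.

\section{The main result and an outline of its proof}
\label{sec:statement}

\subsection{General position}
Let $n=3d-2$ and let $\cP=\{p_1,\dots,p_n\}\subset\RR^2\subset\RP^2$
consist of distinct points. Algebraic curves are projective. A real
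node is \emph{crossing} if its branches are real, and \emph{solitary}
if they are conjugate. A real curve \emph{passes through} a point if it
has a real branch there.

A \emph{$\cP$-curve} is a real curve of degree $d$ that passes through
$\cP$ and whose components are real and rational. It is
\emph{ordinary} if it is irreducible, nodal, and smooth at $\cP$. It is
\emph{cuspidal} if it is irreducible and its singularities are one
ordinary cusp and nodes. Let $\cC\subset\RR^2$ be the set of cusps of
cuspidal $\cP$-curves. Let $\cR\subset\RR^2$ be the set of points where
two components of a reducible $\cP$-curve meet. Put
$\fS=\cP\cup\cC\cup\cR$.

Let $\Gamma\subset\RR^2$ be a smooth oriented immersed closed curve.
The pair $(\cP,\Gamma)$ is in \emph{general position} if the following
hold.
\begin{itemize}
\item[1.] A real rational curve of degree $k<d$ passes through at most
$3k-1$ points of $\cP$.
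\item[2.] Each $\cP$-curve is nodal (possibly reducible), or cuspidal,
or irreducible with all branches smooth.
\item[3.] A $\cP$-curve singular at $p\in\cP$ is irreducible, nodal,
and smooth at the other points of $\cP$. Such curves form a finite set
$\cD(p)$.
\item[4.] The set $\cC\cup\cR$ is finite, and each of its points $p$
arises from a single curve $C_p$.
\item[5.] $\Gamma$ avoids $\fS$, and its only singularities are
transversal double points.
\item[6.] If a real branch of a $\cP$-curve touches a branch of
$\Gamma$, then the $\cP$-curve is ordinary and the tangency is of first
order.
\end{itemize}
The remaining pairs form the \emph{discriminant} $\Delta$.

These conditions follow from those of \cite[Section 2.1]{LP1}, which
are somewhat stronger. For instance, there a curve may touch $\Gamma$
only once. Solitary nodes at $\cP$ are excluded there too, so our
convention on passing through a point does not affect the count.

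\subsection{Signs and weights}
For a nodal or cuspidal curve $C$ put $w_C=(-1)^{m(C)}$, where $m(C)$
counts the solitary nodes of $C$ in $\RP^2$. The weight of a point
$p\in\fS$ is
\[
\iota_p=
\begin{cases}
-W_d+2\sum_{C\in\cD(p)}w_C, & p\in\cP,\\
-w_{C_p}, & p\in\cC,\\
w_{C_p}, & p\in\cR.
\end{cases}
\]
A first order tangency of a curve $C$ with $\Gamma$ has sign $\tau=+1$
if $C$ touches $\Gamma$ from the right, and $\tau=-1$ if it does so
from the left. Equivalently, $\tau$ is the orientation of the frame
formed by the tangent to $\Gamma$ and the normal pointing from $C$
towards $\Gamma$, which is the definition in \cite{LP1}. Set
\[
N_d(\cP,\Gamma)=\sum w_C\,\tau,
\]
the sum being over all tangencies of $\cP$-curves $C$ with $\Gamma$.

\subsection{The theorem}

\begin{thm}[Lanzat--Polyak]\label{thm:main}
For a pair $(\cP,\Gamma)$ in general position,
\begin{equation}\label{eq:main}
N_d(\cP,\Gamma)=2\Big(W_d\,\ind(\Gamma)
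 +\sum_{p\in\fS}\iota_p\,\ind_p(\Gamma)\Big).
\end{equation}
Moreover, $N_d(\cP,\Gamma)$ stays constant during any regular homotopy
of the pair that avoids $\Delta$.
\end{thm}

\subsection{The idea of the proof}
The parametrized $\cP$-curves form a closed curve $B$. Their real parts
sweep out a closed surface $U$, which comes with two maps
\[
B\xleftarrow{\ \pi\ }U\xrightarrow{\ e\ }\RP^2 .
\]
Let $w$ be the Welschinger sign on $B$, set equal to $0$ at cuspidal
curves, and let $f$ be the averaged index. Consider
\begin{equation}\label{eq:I}
I=\int_U (w\circ\pi)\,(f\circ e)\,d\chi .
\end{equation}
Integrating first along the curves, we find $\frac12N_d$ and a
correction from the reducible curves, whose two circles share a point.
Integrating first along the fibers of $e$, we find the integral of $f$
times the signed number of curves through $\cP$ and one more point $q$.
That number is $W_d$, except that it is $W_d+\iota_q$ for
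$q\in\cP\cup\cC$. Equating the two results gives \eqref{eq:main}.

\section{The proof of the theorem}\label{sec:proof}

\subsection{Euler integrals of the index}
For a semialgebraic set $A$, let $\chi(A)$ be the alternating sum of
the numbers of open cells in a semialgebraic cell decomposition of $A$.
A function $\varphi$ is \emph{constructible} if it takes finitely many
values and its level sets are semialgebraic. Its integral is
$\int\varphi\,d\chi=\sum_c c\,\chi(\varphi^{-1}(c))$. The integral is
linear and satisfies Fubini's theorem (\cite{V},
\cite[Chapter 4]{vdD}): for a semialgebraic map $g:A\to A'$ the inner
integral below is a constructible function of $a$, and
\[
\int_A\varphi\,d\chi
=\int_{A'}\Big(\int_{g^{-1}(a)}\varphi\,d\chi\Big)d\chi(a).
\]
On a circle, the definition gives
\begin{equation}\label{eq:circle}
\int_{S^1}\varphi\,d\chi
=\sum_{s\in S^1}\Big(\varphi(s)-\frac{\varphi(s-)+\varphi(s+)}2\Big).
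\end{equation}

Define $f$ on $\RP^2$ by $f(q)=\ind_q(\Gamma)$ for
$q\in\RR^2\minus\Gamma$ and $f=0$ at infinity. At a point of $\Gamma$,
let $f$ be the mean of its values on the two or four adjacent sectors.
If $\Gamma$ is semialgebraic, then $f$ is constructible.

\begin{lem}\label{lem:index}
Suppose that $\Gamma$ is semialgebraic.
\begin{itemize}
\item[(a)] Let $c:S^1\to\RP^2$ be a smooth semialgebraic immersion with
only first order tangencies to $\Gamma$. Then
$\int f\circ c\,d\chi=\frac12\sum\tau$, summed over these tangencies.
\item[(b)] $\int f\,d\chi=\ind(\Gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Locally $f$ is a constant plus one step function for each branch of
$\Gamma$. The step function equals $\frac12$ to the left of the branch,
$0$ on it, and $-\frac12$ to the right. It contributes to
\eqref{eq:circle} nothing at a transversal crossing, $\frac12$ at a
tangency from the right, and $-\frac12$ at a tangency from the left.

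(b) Choose coordinates in which both horizontal directions are regular
values of the Gauss map of $\Gamma$. By Fubini's theorem and (a),
$\int f\,d\chi=\frac12\sum\tau$, summed over the horizontal tangents.
For a line, $\tau=+1$ exactly when $\Gamma$ turns left, so $\tau$ is
the local degree of the Gauss map. Each of the two directions therefore
contributes $\ind(\Gamma)$ to $\sum\tau$.
\end{proof}

\subsection{Construction of $B$, $U$ and $w$}
Let $\oM$ be the moduli space of genus zero stable maps
$u:X\to\CP^2$ of degree $d$ with marked points $x_1,\dots,x_n$. It is a
projective variety of pure dimension $3d-1+n=2n+1$. Its locus of maps
without automorphisms is nonsingular and carries a universal family
\cite[Theorems 1 and 2]{FP}. Complex conjugation acts on these spaces.
Let $\ev:\oM\to(\CP^2)^n$ be the evaluation at the marked points, and
let $B$ be the compact set of real points of $\ev^{-1}(p_1,\dots,p_n)$.

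\smallskip\noindent\textbf{The points of $B$.}
Let $b=(u:X\to\CP^2)\in B$. Since $X$ is a tree, the components
preserved by conjugation form a connected subcurve, which contains the
marked points. Its image passes through $\cP$ and consists of $r$ real
rational curves, of degrees $d_j$ with $\sum d_j\le d$. By condition~1,
either $r=1$ and $d_1=d$, or $3d-2\le\sum(3d_j-1)$. The inequality
forces $r=2$ and $d_1+d_2=d$, with the two curves passing through
disjoint sets of $3d_1-1$ and $3d_2-1$ points of $\cP$. A maximal
contracted subtree of $X$ could then carry at most one marked point and
two attaching nodes, and never all three, so stability excludes it.

Thus $u$ maps $X$ birationally onto a $\cP$-curve $C_b$, and has no
automorphisms. A point of $B$ is a $\cP$-curve together with a choice
of a real branch at each $p_i$ and, if the curve is reducible, of a
real common point of its components (the image of the node of $X$).

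Let $\pi:U\to B$ be the real part of the universal curve, and let
$e:U\to\RP^2$ be the universal map. The sets $B,U$ and the maps
$\pi,e$ are semialgebraic. The fiber $U_b$ is a circle, or two circles
joined at a point.

\smallskip\noindent\textbf{The function $w$.}
Put $w(b)=0$ if $C_b$ is cuspidal. Otherwise all branches of $C_b$ are
smooth, and as in \cite{IKS2} we put $w(b)=(-1)^m$. Here $m$ is the sum
of the intersection numbers $A\cdot\bar A$ over the pairs of conjugate
branches $A\ne\bar A$ at real points of $C_b$. For a nodal curve this
gives $w(b)=w_{C_b}$.

\emph{The sign of a non-cuspidal curve is unchanged by small real
deformations of $u$, even those that move $\cP$.} Indeed, $u$ and all
nearby maps are embeddings near each real point of $X$, so no pair
$z\ne\bar z$ with the same image can emerge from the real part. An
existing pair of branches $A,\bar A$ keeps its total intersection
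number, and its non-real intersection points come in conjugate pairs.
So the parity of $m$ is preserved.

\begin{prop}\label{prop:local}
The map $\ev$ is a submersion along $B$, so $B$ is a smooth closed
curve. Also, $U$ is a smooth closed surface. Let $b\in B$.
\begin{itemize}
\item[(a)] If $C_b$ is not cuspidal, then $e$ is a local diffeomorphism
at every unmarked point of $U_b$.
\item[(b)] If $C_b$ is cuspidal, then $w=-w_{C_b}\sgn t$ near $b$, for
some coordinate $t$ on $B$ centered at $b$. In suitable coordinates,
\begin{equation}\label{eq:cusp}
e(s,t)=(s^2+2t,\ s^3+3st+O_4)
\end{equation}
at the cusp, and $e(s,t)=(s,\,t^2h(s,t))$ with $h\neq0$ at every other
unmarked point of $U_b$.
\end{itemize}
Here $O_k$ is a convergent series in monomials $s^it^j$ with
$i+2j\ge k$.
\end{prop}

\begin{proof}
Let $K$ be the kernel of the differential of $\ev$ at $b$. Since
$\dim\oM=2n+1$, the map $\ev$ is a submersion as soon as $\dim K\le1$.

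Everything follows from one count of zeros. Let $\dot u$ be a first
order deformation of a map $u:\CP^1\to\CP^2$ of degree $k$. Then
$J=u'\wedge\dot u$ is a section of
$T^*\CP^1\otimes u^*\Lambda^2T\CP^2$, a line bundle of degree $3k-2$.
It vanishes at every marked point whose image is kept fixed. If
$J\equiv0$, then $\dot u=gu'$ for a meromorphic vector field $g$, and
if $g$ has no pole, the deformation is just a reparametrization. For a
deformation along $B$, the section $J$ is the Jacobian of $e$.

\smallskip\noindent\emph{Case 1: $u$ is an immersion of $\CP^1$.}
For a vector in $K$, the section $J$ has $3d-2$ prescribed zeros, so it
lies in a fixed one-dimensional space. If $J\equiv0$, then $g$ has no
pole and the vector is zero. Hence $\dim K=1$, and the Jacobian of $e$
vanishes only at the marked points.

\smallskip\noindent\emph{Case 2: $X=X_1\cup X_2$.}
Near the node the universal curve has the form $s_1s_2=t$, where $t$ is
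a function on $\oM$ near $b$. A vector in $K$ with $dt=0$ keeps the
node and deforms each $u|_{X_j}$. Its section $J$ has $3d_j-1$ zeros on
$X_j$, one too many, so the vector only reparametrizes $u|_{X_j}$. It
cannot move the node along $X_1$ or $X_2$ either, because the
components of $C_b$ are transversal. So the vector is zero.

Hence $\dim K=1$, the function $t$ is a coordinate on $B$, and
$(s_1,s_2)$ are coordinates on $U$. By the same transversality, $e$ is
a local diffeomorphism at the node. As
$ds_1\wedge ds_2=\pm\, ds_j\wedge dt/s_j$, the section $J$ on $X_j$ has
a simple pole at the node. It therefore has exactly $3d_j-1$ zeros, and
these are the marked points.

\smallskip\noindent\emph{Case 3: $C_b$ is cuspidal.}
Now $J$ vanishes also at the cusp, so $J\equiv0$ for every vector in
$K$. The field $g$ has at most one pole, a simple one at the cusp, and
its polar part determines the vector. Hence $\dim K=1$, and $g$ does
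have a pole for a nonzero tangent vector to $B$.

Let $t$ be a coordinate on $B$ centered at $b$. By the Morse lemma with
a parameter, there are real affine coordinates $(\xi,\eta)$ at the cusp
and a coordinate $s$ on the fibers such that $e$ is given by
$\xi=s^2+a(t)$ and $\eta(s,0)=s^3+O(s^4)$. The equation $\dot u=gu'$
gives $a'(0)=2sg(s)$, so $a'(0)\ne0$ and we may take $t=a/2$. Then
$g=1/s$ and $\partial_t\eta(s,0)=3s+O(s^2)$. This is \eqref{eq:cusp}.

By \eqref{eq:cusp}, for small $t\ne0$ the curve has exactly one
singular point near the cusp. It is a node, with parameters $\pm s$
where $s^2=-3t+O(t^2)$, and with slopes $\pm s+O(s^2)$. This node is
crossing for $t<0$ and solitary for $t>0$. The other nodes keep their
types, so $w=-w_{C_b}\sgn t$.

Finally, \eqref{eq:cusp} gives $J=-6t+O_3$. So the section $J/t$ on the
fiber $t=0$ is nonzero at the cusp. It vanishes at the $3d-2$ marked
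points, and hence nowhere else. At any other point of $U_b$, the map
$u$ is an immersion, so we can write $e(s,t)=(s,H(s,t))$ with
$H(s,0)=0$. If the point is unmarked, $\partial_tH/t$ is a nonvanishing
function, so $H=t^2h$ with $h\ne0$.
\end{proof}

In particular, there are finitely many cuspidal curves and $w$ is
constructible. At every point of $B$, the value of $w$ is the mean of
its one-sided limits, so \eqref{eq:circle} gives
\begin{equation}\label{eq:zero}
\int_B w\,d\chi=0 .
\end{equation}

\begin{lem}\label{lem:stable}
There are finitely many tangencies of $\cP$-curves with $\Gamma$. Under
a small change of $\cP$ and a $C^2$-small change of $\Gamma$, they
persist with their signs $w_C$ and $\tau$, no new ones appear, and
condition~6 remains true.
\end{lem}

\begin{proof}
Let $\gamma:S^1\to\RR^2$ parametrize $\Gamma$. As $\Gamma$ avoids
$\fS$, the fibers of $\pi$ are smooth and immersed by $e$ near
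$e^{-1}(\Gamma)$. So the tangencies form a compact subset of
$U\times S^1$. At each of them $e$ is a local diffeomorphism, and by
condition~6 the tangency is a nondegenerate critical point of
$\pi\circ e^{-1}\circ\gamma$. Such points are isolated and stable under
perturbation, and by compactness no others appear. This covers changes
of $\cP$ too: $\ev$ is proper and is a submersion along $B$, so
$B,U,\pi,e$ vary smoothly with $\cP$. Lastly, curves near an ordinary
curve are ordinary and have the same sign.
\end{proof}

Lemma~\ref{lem:stable} proves the second claim of
Theorem~\ref{thm:main}. It also lets us replace $\gamma$ by a
$C^2$-close trigonometric polynomial, keeping general position and both
sides of \eqref{eq:main}. So from now on $\Gamma$ is semialgebraic, and
the integral $I$ of \eqref{eq:I} is defined.

\subsection{Two ways to calculate the integral $I$}\

\smallskip\noindent\textbf{Along the fibers of $\pi$.}
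Cuspidal curves contribute nothing, since $w=0$ there. For any other
irreducible $C_b$, Lemma~\ref{lem:index}(a) shows that the integral of
$f\circ e$ over $U_b$ is $\frac12\sum\tau$. For a reducible $C_b$, the
integral over each of the two circles is zero by condition~6. Their
common point $x$ is counted only once, so the integral over $U_b$ is
$-f(e(x))$. The points $e(x)$ run once through $\cR$, apart from those
at infinity, where $f=0$. Since a curve tangent to $\Gamma$ is
ordinary, it occurs once in $B$. Hence
\begin{equation}\label{eq:first}
I=\tfrac12N_d(\cP,\Gamma)-\sum_{p\in\cR}\iota_p\,\ind_p(\Gamma).
\end{equation}

\smallskip\noindent\textbf{Along the fibers of $e$.}
Put $W(q)=\int_{e^{-1}(q)}w\circ\pi\,d\chi$, so that
$I=\int fW\,d\chi$.

\begin{prop}\label{prop:count}
We have $W(q)=W_d+\iota_q$ for $q\in\cP\cup\cC$, and $W(q)=W_d$ for all
other $q\in\RR^2$.
\end{prop}

\begin{proof}
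Call $w(\pi(x))$ the weight of a point $x\in U$. Let $q\notin\cP$ and
$x\in e^{-1}(q)$. By Proposition~\ref{prop:local}, the preimages near
$x$ of a point $q'$ close to $q$ are as follows.
\begin{itemize}
\item[(i)] If $x$ lies on a non-cuspidal curve, there is one preimage,
of the same weight as $x$.
\item[(ii)] If $x$ lies on a cuspidal curve and is not its cusp, there
is no preimage, or one with $t=0$, or two with opposite signs of $t$.
Their total weight is $0$, which is the weight of $x$.
\item[(iii)] If $x$ is the cusp of $C_q$, take $q'=(0,\varepsilon)$ in
the coordinates \eqref{eq:cusp}. The equations become $t=-s^2/2$ and
$-s^3/2+O(s^4)=\varepsilon$, and have one small real solution. For
$\varepsilon\ne0$ it has $t<0$, so its weight is $w_{C_q}$, whereas $x$
has weight $0$.
\end{itemize}
In each case $x$ is isolated in $e^{-1}(q)$. Since $U$ is compact, this
fiber is finite, and all preimages of $q'$ lie near it. By (i) and
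(ii), $W$ is locally constant on the connected set
$\RR^2\minus(\cP\cup\cC)$, so it is constant there.

To find the constant, take $q\notin\cP$ on no cuspidal curve. Then $q$
is a regular value of $e$. Move $\cP$ and $q$ slightly, to a generic
configuration of $3d-1$ points. The points of $e^{-1}(q)$ persist with
their weights, and become the real rational curves through this
configuration. So the constant is $W_d$.

For $q\in\cC$, cases (i)--(iii) now give $W(q)=W_d-w_{C_q}$.

For $q=p_i$, the fiber $e^{-1}(q)$ consists of a copy of $B$, formed by
the marked points $x_i$, and of finitely many unmarked points. The copy
of $B$ contributes $0$ by \eqref{eq:zero}. The unmarked points come
from the curves $C\in\cD(p_i)$. Each such curve gives two of them: one
branch at $p_i$ carries the mark, and the other is unmarked. So
$W(p_i)=2\sum_{C\in\cD(p_i)}w_C=W_d+\iota_{p_i}$.
\end{proof}

By Proposition~\ref{prop:count} and Lemma~\ref{lem:index}(b),
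\begin{equation}\label{eq:second}
I=W_d\,\ind(\Gamma)+\sum_{p\in\cP\cup\cC}\iota_p\,\ind_p(\Gamma).
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second} gives
\eqref{eq:main}. This completes the proof of Theorem~\ref{thm:main}.
\qed

\section{A relation between the weights}\label{sec:relation}

Suppose that no cusp of a $\cP$-curve, and no real common point of two
components of a $\cP$-curve, lies at infinity. The proof of
Proposition~\ref{prop:count} then applies to all of $\RP^2$. Replace
$f$ in \eqref{eq:I} by the constant $1$. Integration along the fibers
of $\pi$ gives $-\sum_{p\in\cR}\iota_p$. Since $\chi(\RP^2)=1$,
integration along the fibers of $e$ gives
$W_d+\sum_{p\in\cP\cup\cC}\iota_p$. Therefore
\[
W_d=-\sum_{p\in\fS}\iota_p .
\]
For conics this reads $1=4-3$, and for cubics it says that
$|\cR|-|\cC|+2\sum_{p\in\cP}|\cD(p)|=48$. Compare the relation found in
\cite[Section 1.2]{W2} between $W_d$ and the signed count of cuspidal
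curves, reducible curves and curves with a prescribed tangent.

\end{document}
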